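\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Highly damped quasinormal modes of charged regular black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high overtones of a neutral scalar field on a regular black hole
have recently been found to obey a universal law, according to which
the real part of the frequency tends to zero. We determine the high
overtones of a charged scalar field and show that they behave very
differently. In nonlinear electrodynamics the electrostatic potential
has a pole, in the tortoise coordinate, at the complex singularities
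of the metric, and this pole reflects waves of arbitrarily high
frequency. We prove an asymptotic quantization condition, with
explicit coefficients and error terms, for the Ay\'on-Beato--Garc\'ia,
Dymnikova, Bardeen and Hayward black holes with electric sources. It
holds for every multipole, every charge of the field, and every value
of the core parameter for which there is a horizon. In the first three
models the real parts are generically dense in an interval, and we
obtain their distribution in closed form. In the Hayward model there
is a family whose real part grows like the logarithm of the overtone
number.
\end{abstract}

\maketitle

\section{Introduction}

A black hole need not contain a singularity. Bardeen gave the first
example \cite{bardeen}, and Ay\'on-Beato and Garc\'ia (ABG) later
obtained a regular electrically charged solution of general relativity
coupled to nonlinear electrodynamics \cite{abg}. Many others followed,
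among them those of Dymnikova \cite{dymn} and Hayward \cite{hayward},
and their general properties were worked out in
Refs.~\cite{bronnikov,fanwang}.

The regular core lies behind the horizon, but it can affect the
quasinormal frequencies (QNFs). The effect is strongest for the highly
damped modes, which are governed by the analytic continuation of the
geometry to complex radius. For the Schwarzschild and
Reissner-Nordstr\"om black holes these modes were computed by Motl and
Neitzke \cite{mn} and by Andersson and Howls \cite{ah}. Hod extended
the Reissner-Nordstr\"om result to a charged field \cite{hod}.

For regular black holes the picture took longer to emerge. Nomura and
Tamaki found a vanishing asymptotic real part in the ABG model
\cite{nt}. Flachi and Lemos computed low-lying neutral and charged QNFs
for a variety of models with the WKB method, and proposed an asymptotic
formula that depends on the multipole number \cite{fl}. Lan and Wang
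pointed out that the relevant singular points lie at complex radius
rather than at the center \cite{lw}. Most recently, Della Rocca, Pani
and Sanna showed by a monodromy argument, supported by numerics, that
$\re\omega_n\to0$ for a broad class of nonextremal regular black holes
\cite{dps}. They proposed this as a signature of singularity
resolution.

All of these asymptotic results for regular black holes concern neutral
fields. The low-lying charged modes of Ref.~\cite{fl} were computed
with the Maxwell potential $q/r$, which is not the potential that
supports the geometry. The exact ABG potential has since been used to
study absorption and superradiant instability \cite{paula,dolan}. To
our knowledge, the highly damped spectrum with the exact potential has
not been determined for any of these black holes.

In this paper we determine it for the ABG, Dymnikova, Bardeen and
Hayward solutions, and find that the neutral law does not survive even
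an arbitrarily small charge of the field. The strategy is the monodromy
method of Refs.~\cite{mn,ah}, with standard Liouville-Green estimates
\cite{olver}. What is new is the pole of the potential, the spectrum it
produces, and a proof of the required global geometry for all values of
the parameters. The results are stated in Secs.~\ref{sec2} and
\ref{sec3} and proved in the appendices. No numerical input is used.

\section{Some regular black holes}
\label{sec2}

We consider electrically charged solutions of the theory with action
$(16\pi)^{-1}\int d^4x\sqrt{-g}\,(R-\mathscr L)$, where $\mathscr L$ is
a nonlinear electromagnetic Lagrangian. They have the form
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),
\qquad A=-\Phi(r)\,dt .
\end{equation}
The lapse functions are listed in Table~\ref{tab}. Until
Sec.~\ref{secext} we assume that there are two horizons $r_-<r_+$, and
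we write
\begin{equation}
\kappa=f'(r_+)/2,\qquad \beta=2\pi/\kappa,\qquad \Phi_H=\Phi(r_+).
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{2}
\begin{tabular}{l|l|c|c|c}
Model & Lapse function $f$ & $r_1$ & $p$ & $a$\\ \hline
ABG & $1-\dfrac{2Mr^2}{s^3}+\dfrac{q^2r^2}{s^4}$ & $iq$ & $2$ & $-q/6$\\
Dymnikova & $1-\dfrac{4M}{\pi r}\left(\arctan\dfrac r{r_0}
 -\dfrac{rr_0}{r^2+r_0^2}\right)$ & $ir_0$ & $1$ & $-r_0^2/(8q)$\\
Bardeen & $1-\dfrac{2Mr^2}{s^3}$ & $iq$ & $3/2$ & $-3q^2/(20Q)$\\
Hayward & $1-\dfrac{2Mr^2}{r^3+L^3}$ & $Le^{i\pi/3}$ & $1$
 & $L^2e^{2\pi i/3}/(8Q)$
\end{tabular}
\caption{The four models, with $s=\sqrt{r^2+q^2}$ and
$r_0=\pi q^2/(8M)$. The lapse has a singularity of order $p$ at $r_1$,
and $a$ is the residue (\ref{res}). In the first two models the
electric charge is $Q=q$. The last two have no Maxwell limit, and $Q$
fixes the normalization of the gauge field. We take $M,Q,q,L>0$.}
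\label{tab}
\end{table}

The potential is fixed by the metric. For any $\mathscr L$, the
difference of the angular and temporal Einstein equations, together
with Gauss's law, reads $\frac12r^2f''+1-f=-2Q\Phi'$. The solution that
vanishes at infinity is \cite{fanwang,toshmatov}
\begin{equation}
\Phi=\frac1{2Q}\left(3M-r+rf-\frac{r^2f'}2\right).
\label{pot}
\end{equation}
It reduces to $Q/r$ for Reissner-Nordstr\"om and to the potential of
Ref.~\cite{paula} for ABG. As usual for regular electric solutions,
$\mathscr L$ has several branches as a function of the field strength
\cite{bronnikov}. This plays no role for a test field.

We need the geometry in terms of the complex tortoise coordinate
$x=\int dr/f$. We take $x$ real on $(r_+,\infty)$, continue it through
the upper half plane, and fix the constant by $\re x(r_1)=0$.

\begin{lemma}
\label{lem}
In each model $x(r_1)=i\tau$ with $0<\tau<\beta/4$. The inverse $r(x)$
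is holomorphic in the slit plane
$\Omega=\mathbb C\setminus\{iy:|y|\ge\tau\}$ and tends to $r_1$ as
$x\to i\tau$. For $\re x<0$ it is a holomorphic function of
$e^{2\kappa x}$, and so has period $i\beta/2$. It continues across the
slits from the left for $\tau<|y|<\beta/2-\tau$. It continues across
them from the right for all $|y|>\tau$, with $r\sim x$ at infinity. On
all these sets $r\neq0$ and $f$ is holomorphic.
\end{lemma}

The proof is in Appendix~\ref{appA}. Near $r_1$ all four lapse
functions satisfy $f=c\,(r-r_1)^{-p}[1+O(|r-r_1|^{1/2})]$ with
$p\le2$. Put $\xi=x-i\tau$ and $\delta=1/6$. Then
$\xi\propto(r-r_1)^{p+1}[1+O(|\xi|^\delta)]$, so that
\begin{equation}
f=O(|\xi|^{-2/3}),\qquad
f'(r)=\frac{d\ln f}{dx}=-\frac{p}{(p+1)\,\xi}\,[1+O(|\xi|^\delta)]
\label{floc}
\end{equation}
in any sector of bounded opening. Inserting this in (\ref{pot}) gives
the fact on which the paper rests:
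\begin{equation}
\Phi=\frac a\xi+O(|\xi|^{\delta-1}),\qquad
a=\frac{p\,r_1^2}{4(p+1)Q}.
\label{res}
\end{equation}
The field equations thus force a Coulomb-type pole in the tortoise
coordinate. The Maxwell potential $q/r$ has no such pole.

Besides $\tau$ and $a$, the spectrum depends on the real number
\begin{equation}
J=\lim_{y\uparrow\tau}\left[\int_0^y\re\Phi\big|_{x=iy'}\,dy'
-\im a\,\ln(\tau-y)\right].
\label{J}
\end{equation}
For the first three models $a$ is real and negative.
Appendix~\ref{appC} shows that in these cases $J>0$ and
\begin{equation}
\tau=\pi M+|r_1|+\int_{|r_1|}^\infty\left(1-\re\frac1{f}\right)_{r=iy}dy,
\qquad
J=J_0-\int_{|r_1|}^\infty\left(\re\frac{\Phi}{f}\right)_{r=iy}dy ,
\label{quad}
\end{equation}
where $J_0=\pi q/2$ for ABG and Dymnikova, and $J_0=-\pi a/2$ for
Bardeen.

\section{Quasinormal frequencies}
\label{sec3}

A massless scalar field of charge $e$, written as
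$r^{-1}e^{-i\omega t}\psi\,Y_{lm}$, obeys
\begin{equation}
\frac{d^2\psi}{dx^2}+\left[(\omega-e\Phi)^2-V\right]\psi=0,\qquad
V=f\left(\frac{l(l+1)}{r^2}+\frac{f'}r\right).
\label{wave}
\end{equation}
Our sign of $e$ is opposite to that of Ref.~\cite{fl}. By (\ref{floc}),
$V=O(|\xi|^{\delta-2})$. Define
\begin{equation}
w_\pm=\exp\left[\pm i\int_0^x(\omega-e\Phi)\,dx\right].
\end{equation}
For $\im\omega>0$ the outgoing solution $\psi_\infty$ is fixed by
$\psi_\infty/w_+\to1$ as $x\to+\infty$, and elsewhere by analytic
continuation in $\omega$. A frequency is a QNF when $\psi_\infty$ is
ingoing at the horizon, that is, when $\psi_\infty/w_-$ is analytic at
$r=r_+$.

The physical sheet is the $\omega$ plane cut along the negative
imaginary axis. We always continue clockwise from the upper half plane.
A QNF with $\re\omega>0$ is then on the physical sheet, and one with
$\re\omega<0$ lies behind the cut. The left half of the physical sheet
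follows from the symmetry $(\omega,e)\to(-\bar\omega,-e)$.

Set $\mu=\sqrt{1/4-e^2a^2}$, $\nu=4e\im a$, and
\begin{equation}
\cA=\frac{4\pi^2e^{4eJ}}
{\left|\Gamma(\frac12+\mu+iea)\,\Gamma(\frac12-\mu+iea)\right|^2},
\qquad
\cB=e^{4\pi ea}+2e^{2\pi ea}\cos2\pi\mu .
\label{AB}
\end{equation}
Our main result, proved in Appendix~\ref{appB}, is the following.

\begin{theorem}
\label{thm}
Fix a black hole of Table~\ref{tab} with two horizons, a multipole $l$
and a real charge $e$. There is an $\epsilon>0$ such that, for
sufficiently large $|\omega|$, there are no QNFs with
$-\pi/2+\epsilon\le\arg\omega\le\pi/2$, and the QNFs with
$|\arg\omega+\pi/2|\le\epsilon$ are exactly the zeros of a holomorphic
function
\begin{equation}
F(\omega)=1+\left[\cA+O(|\omega|^{-\delta})\right]
(2\omega)^{-\nu}e^{-4\tau\omega}
+\left[\cB+O(|\omega|^{-\delta})\right]e^{-\beta(\omega-e\Phi_H)},
\qquad \delta=\tfrac16 .
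\label{main}
\end{equation}
\end{theorem}

The theorem accounts for all large QNFs at fixed $l$, and its leading
coefficients do not depend on $l$.

As a check, one can set $a=0$ but allow $V\simeq(\mu^2-\frac14)/\xi^2$
with $\mu$ free. The algebra of Appendix~\ref{appB} is unchanged. The
Reissner-Nordstr\"om values $\mu=1/6$, $\tau=2\pi M$, $J=\pi Q$ then
give $1+3e^{-4\pi(2M\omega-eQ)}+2e^{-\beta(\omega-e\Phi_H)}=0$. This is
the condition of Ref.~\cite{hod}, and for $e=0$ that of Ref.~\cite{mn}.

\subsection{Neutral scalar perturbations}

For $e=0$ we have $\cA=0$ and $\cB=-1$. By Rouch\'e's theorem the large
zeros of $F$ are
\begin{equation}
\omega_n=-in\kappa+O(n^{-\delta}).
\label{neutral}
\end{equation}
This recovers the law of Refs.~\cite{nt,dps} for these models, with an
error bound. It also rules out the $l$-dependent formula of
Ref.~\cite{fl}. The center, on which that formula was based, is not
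among the singular points of Lemma~\ref{lem}.

The theorem applies equally, with $a=0$, to a charged field in the
Maxwell potential $q/r$. In that case (\ref{neutral}) is merely shifted
by $eq/r_+$. The effects described next are therefore due entirely to
the pole (\ref{res}).

\subsection{Charged scalar perturbations}

We begin with the ABG, Dymnikova and Bardeen models, for which $\nu=0$.
The reflection formula for the Gamma function gives
\begin{equation}
\cA=\gamma\,e^{4eJ},\qquad \cB=\gamma\,e^{2\pi ea}-1,\qquad
\gamma=2\cosh2\pi ea+2\cos2\pi\mu ,
\label{gamma}
\end{equation}
with $\gamma>0$ for $e\ne0$. The limiting form of (\ref{main}) is
\begin{equation}
F_0(\omega)=1+\cA\,e^{-4\tau\omega}+\cB\,e^{-\beta(\omega-e\Phi_H)} .
\end{equation}
On the line $\re\omega=t$ its three terms have moduli
\begin{equation}
1,\qquad A_t=\cA\,e^{-4\tau t},\qquad B_t=|\cB|\,e^{-\beta(t-e\Phi_H)}.
\end{equation}
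Let $\theta_1(t)$ and $\theta_2(t)$ be the angles opposite to $A_t$ and
$B_t$ in the triangle with these sides. If no such triangle exists,
assign the angle $\pi$ to the longest side and $0$ to the others.

\begin{corollary}
\label{cor1}
Consider the ABG, Dymnikova or Bardeen black hole, with $e\ne0$ and
$\cB\ne0$.

(i) The large QNFs lie in a vertical strip. Counted with multiplicity,
they pair with the zeros of $F_0$ to within $O(|\omega|^{-\delta/2})$.

(ii) If $\tau/\beta$ is irrational, the limit points of $\re\omega$ are
exactly those $t$ for which $1,A_t,B_t$ satisfy the triangle
inequalities. The number of QNFs with $\re\omega>t$ and
$-T<\im\omega<-1$ is
\begin{equation}
N_t(T)=\frac{4\tau\,\theta_1(t)+\beta\,\theta_2(t)}{2\pi^2}\,T+o(T).
\label{count}
\end{equation}

(iii) If in addition $e>0$, the real parts of the QNFs on the physical
sheet are dense in an interval of positive numbers. In particular, they
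do not converge.
\end{corollary}

The hypotheses are generic. The coefficient $\cB$ vanishes for only
finitely many $e$, and $\tau/\beta$ is irrational for all but countably
many values of $q/M$. The counting law (\ref{count}) is an instance of
Bohl's solution of the mean motion problem \cite{bohl,jt}. Details are
in Appendix~\ref{appC}.

For a weakly charged field $\gamma=4\pi^2e^2a^2+O(e^4)$, and the zeros
can be found by perturbing those of $1-e^{-\beta(\omega-e\Phi_H)}$.
For any value of $\tau/\beta$,
\begin{equation}
\omega_n=e\Phi_H-in\kappa-2\pi\kappa\,e^2a^2\left(1+e^{4in\kappa\tau}\right)
+O(e^3)+O(n^{-\delta}),
\label{weak}
\end{equation}
where the $O(e^3)$ term is uniform in $n$. The real part stays near the
superradiant threshold $e\Phi_H$ and oscillates without decay. For ABG
the amplitude is $\pi\kappa e^2q^2/18$ to leading order. Applying
(\ref{weak}) to $-e$ as well shows that, for small $e>0$, all but
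finitely many QNFs on the physical sheet have positive real part.

In the Hayward model $a$ is complex and $\nu=\sqrt3\,eL^2/(4Q)$. The
middle term of (\ref{main}) now carries a power of the frequency.

\begin{corollary}
\label{cor2}
Consider the Hayward black hole. For $e>0$ and $\cB\neq0$ the large
zeros of $F$ are
\begin{equation}
\omega_n=e\Phi_H+\beta^{-1}\log(-\cB)-in\kappa+o(1).
\label{hay1}
\end{equation}
For $e<0$ the large zeros with $\re\omega\ge0$ are
\begin{equation}
\omega_n=\frac{|\nu|\ln(\pi n/\tau)+\ln\cA}{4\tau}
-\frac{i\pi}{2\tau}\left(n+\frac12+\frac{|\nu|}4\right)+o(1).
\label{hay2}
\end{equation}
\end{corollary}

By the symmetry $(\omega,e)\to(-\bar\omega,-e)$, every field with
$e\ne0$ has a family on the physical sheet with
$|\re\omega_n|\sim(|\nu|/4\tau)\ln n$. Its spacing $\pi/(2\tau)$ is
strictly larger than $\kappa$ and is set by the complex singularities
rather than by the temperature.

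\subsection{The extremal case}
\label{secext}

The behavior at $r_-=r_+$ was left open in Refs.~\cite{fl,dps}. Here
the ingoing solution is defined by $\psi/w_-\to1$ as $x\to-\infty$ for
$\im\omega>0$. It has its own branch point at $\omega=e\Phi_H$, around
which we also continue clockwise.

\begin{theorem}
\label{thmext}
For the extremal black holes of Table~\ref{tab}, Theorem~\ref{thm}
holds with the last term of (\ref{main}) omitted.
\end{theorem}

For the Hayward model with $e<0$, the family (\ref{hay2}) therefore
persists at zero temperature and remains on the physical sheet. For the
other three models with $e\neq0$, the large zeros form the ladder
\begin{equation}
\omega_n=\frac{\ln\cA-(2n+1)\pi i}{4\tau}+O(n^{-\delta}).
\end{equation}
With both cuts drawn vertically, this ladder is on the physical sheet
if its real part exceeds both $0$ and $e\Phi_H$. We make no claim that
this inequality is satisfied.

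\section{Conclusions}

We have obtained the highly damped spectrum of a charged scalar field
on four regular black holes supported by nonlinear electrodynamics. For
a neutral field, the complex singularities of these metrics become
transparent at high frequency, which is the origin of the law
$\re\omega_n\to0$. For a charged field they do not, because the field
equations place a pole of the electrostatic potential there. The real
parts then generically fill an interval or grow logarithmically. A
vanishing or convergent real part is thus not a signature of regularity
that extends to charged probes.

Our estimates hold at fixed $l$, $e$ and background, and are not
uniform as the core shrinks to zero. We have not treated massive
fields, coupled gravitational and electromagnetic perturbations, or the
hyperbolic tangent and phantom models considered in Ref.~\cite{fl}.

\appendix

\section{The tortoise plane}
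\label{appA}

Let $\cH$ be the upper half $r$ plane, slit along $[0,r_1]$ except in
the Hayward model. We continue $f$ into $\cH$ from the positive axis,
and call the two sides of the slit its right and left banks.

\emph{1. The lapse has no zeros in $\cH$.}
For ABG and Bardeen, $s$ maps $\cH$ onto the upper half plane. The
right bank goes to $(0,q)$ and the left bank to $(-q,0)$. For ABG, the
quartic $s^4f=s^4-(2Ms-q^2)(s^2-q^2)$ is positive at $\pm q$ and
negative at $0$. Its roots are therefore the two horizons and one point
on each bank. For Bardeen, the cubic $s^3f=s^3-2M(s^2-q^2)$ has the two
horizons and a root in $(-q,0)$. In both models $f$ is real on the
banks and $f>1$ on the negative $r$ axis. For Hayward, the zeros are
$r_\pm$ and one point $r_*\in(-L,0)$.

For Dymnikova, $f\ge1$ on the right bank, since
$\operatorname{artanh}v\le v/(1-v^2)$ for $0\le v<1$. On the left bank
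and the negative axis the arctangent exceeds its principal value by
$\pi$, which adds $-4M/r$ to $f$. Hence $f>1$ on the negative axis,
while $\re f\ge1$ and $\im f=4M/y>0$ on the left bank $r=iy$. Along the
positively oriented boundary of $\cH$, $\arg f$ thus gains $2\pi$ on
rounding $r_1$, loses $\pi$ at each horizon, and has no other net
change. By the argument principle $f$ has no further zeros.

\emph{2. The level set through $r_1$.}
The function $u=\re x$ is harmonic in $\cH$ and has no critical point
other than $r_1$. By the maximum principle its zero set contains no
loop. Every arc of $\{u=0\}$ leaving $r_1$ therefore ends at another
boundary point of $\cH$, which we call an exit. The possible exits are
restricted as follows.

\begin{itemize}
\item On the real axis $u'=1/f$. Each interval between consecutive
zeros or poles of $f$ contains at most one exit, and it receives one
arc. At a simple real zero $|u|\to\infty$, so there is no exit.
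\item At infinity $x=r+2M\log r+{\rm const}+O(1/r)$, so exactly one arc
ends there.
\item On a bank where $f$ is real and nonzero, $u$ is locally constant
and $\nabla u\ne0$, so no interior arc ends there. Near a zero of $f$
on such a bank, $f'$ is imaginary and $u$ is strictly monotone in the
polar angle about the zero. Since $u=0$ on the side facing $r_1$, this
point is not an exit either.
\end{itemize}

We now compare the number of arcs with the number of exits.

For ABG, $x-x(r_1)$ vanishes like $s^6$, so five arcs enter $\cH$.
There are at most five exits: one in each of $(-\infty,0)$, $(0,r_-)$,
$(r_-,r_+)$ and $(r_+,\infty)$, and the point at infinity.

For Bardeen, $x-x(r_1)$ vanishes like $s^5$, giving four arcs. Here
$u=0$ on the whole right bank, so $u>0$ on $(0,r_-)$ and only four
exits remain.

For Dymnikova, $x-x(r_1)\simeq i\pi(r-r_1)^2/(4M)$, so arcs leave in
the three directions $0,\pi/2,\pi$. Again $u>0$ on $(0,r_-)$. Moreover
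$u$ increases along the negative axis and up the left bank, where
$du=\im f\,dy/|f|^2$. Hence $u<0$ on both, and only three exits remain.

For Hayward, four arcs leave $r_1$. On the circle $r=Le^{i\theta}$,
\begin{equation}
\frac{|f|^2}{L}\frac{du}{d\theta}
=-\sin\theta+\frac{M\sin(\theta/2)}{L\cos(3\theta/2)}<0
\qquad(\pi/3<\theta<\pi).
\end{equation}
Thus $u(-L)<0$. Since $-L$ is the maximum of $u$ on $(-\infty,r_*)$,
that interval contains no exit. Four remain: one in each of
$(r_*,r_-)$, $(r_-,r_+)$ and $(r_+,\infty)$, and infinity.

In every case there are as many arcs as possible exits, so each exit is
reached from $r_1$. In particular, three consecutive arcs
$\Gamma_1,\Gamma_2,\Gamma_3$ end in $(r_-,r_+)$, in $(r_+,\infty)$ and
at infinity, respectively.

\emph{3. The two domains.}
Let $D_L$ be the domain bounded by $\Gamma_1,\Gamma_2$ and their mirror
images. There $e^{2\kappa x}$ is holomorphic, has modulus one on the
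boundary, and has a single simple zero at $r_+$. It therefore maps
$D_L$ conformally onto the unit disc. The point $r_1$ goes to the open
upper semicircle, which gives $0<2\kappa\tau<\pi$, that is,
$0<\tau<\beta/4$.

Let $D_R$ be the domain bounded by $\Gamma_2,\Gamma_3$ and their mirror
images. There $u>0$, and $x$ is a proper, locally univalent map to the
right half plane. Hence it is a conformal bijection.

The two inverse maps agree along $(-i\tau,i\tau)$, the image of
$\Gamma_2$ and its mirror image. They continue across the images of
$\Gamma_1$ and $\Gamma_3$ because $dx/dr\neq0$ there. Neither closure
contains $r=0$. This proves Lemma~\ref{lem}.

At extremality, step 1 is unchanged if the horizon is counted twice.
Near the horizon $x=-c/(r-r_+)+c'\log(r-r_+)+O(1)$ with $c>0$, so
exactly one arc ends at $r_+$. This exit replaces the one in
$(r_-,r_+)$, and the count is the same. The argument used for $D_R$ now
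maps $D_L$ onto the left half plane. Lemma~\ref{lem} thus holds with
$\beta=\infty$ and without the periodicity statement.

\section{Proof of the quantization condition}
\label{appB}

Put $k=i\omega$ and $\varphi=-ie\Phi$, and let primes now denote
$d/dx$. Equation (\ref{wave}) becomes $\psi''=[(k+\varphi)^2+V]\psi$.
The substitution $\psi=w_\pm h$ gives
\begin{equation}
L_\pm h\equiv h''\pm2(k+\varphi)h'-U_\pm h=0,\qquad U_\pm=V\mp\varphi' .
\end{equation}
Here $U_\pm=O(|x|^{-2})$ as $r\to\infty$, and $U_\pm$ decays
exponentially as $\re x\to-\infty$.

\emph{1. The basic estimate.}
Call an oriented segment, ray or line admissible for $w_\pm$ if
$\re[\pm(k+\varphi)dx]\ge c|k||dx|$ along it and
$|k|^{-1}\int|U_\pm||dx|\le C$, with constants independent of $k$. If
$L_\pm g=\mathcal E$ on such a path, starting at $x_0$, then
\begin{equation}
g'(x)=K(x,x_0)g'(x_0)+\int_{x_0}^xK(x,t)(U_\pm g+\mathcal E)\,dt ,
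\qquad K(x,t)=e^{\mp2\int_t^x(k+\varphi)} ,
\end{equation}
and $|K|\le e^{-2c|k||x-t|}$. Integrating once more and applying
Gronwall's inequality, with $\|g\|=|g|+|g'/k|$, we get
\begin{equation}
\|g(x)\|\le C'\left(\|g(x_0)\|
+\frac1{|k|}\int_{x_0}^x|\mathcal E||dx|\right).
\label{est}
\end{equation}
Applied to $g=h-1$, this shows that the solution with $h=1$, $h'=0$ at
$x_0$ satisfies $\|h-1\|\le C'|k|^{-1}\int|U_\pm||dx|$. Iteration of
the same integral equations constructs this solution when $x_0$ is at
infinity, and shows that it is holomorphic in $k$. The continuation of
$\psi_\infty$ in $\omega$ is obtained in the standard way \cite{olver},
by rotating its ray so that $w_+$ still decays at infinity.

\emph{2. Away from the imaginary axis.}
Let $\epsilon\le\arg k\le\pi$. The line $x=te^{i(\pi-\epsilon)/2}$,
traversed from $t=+\infty$, lies in $\Omega$ and is admissible for
$w_+$ when $|k|$ is large. On it $\psi_\infty=w_+[1+O(1/k)]$. Hence
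$\psi_\infty/w_-$ is unbounded as $t\to-\infty$, that is, as
$r\to r_+$, and $\omega$ is not a QNF.

\emph{3. The solutions and the monodromy.}
From now on $|\arg k|\le\epsilon$. We use four solutions, each with
$h=1$, $h'=0$ at the start of its path. The argument of $\xi$ is
$-\pi/2$ on the segment $(-i\tau,i\tau)$.

\begin{center}
\begin{tabular}{c|c|l|c}
Solution & Factor & Start of the path & $\arg\xi$ on the path to $i\tau$\\
\hline
$\psi_\infty$ & $w_+$ & infinity, across the slit from the right
 & $\pi/2+2\epsilon$\\
$\eta$ & $w_-$ & $\re x=+\infty$ & $0$\\
$\chi$ & $w_+$ & $\re x=-\infty$ & $-\pi$\\
$\zeta$ & $w_-$ & $x_*$, across the slit from the left
 & $-3\pi/2-2\epsilon$
\end{tabular}
\end{center}

Here $x_*=i\beta/4+(\beta/4-\tau)\tan2\epsilon$. By Lemma~\ref{lem} and
the local expansions at $r_1$ and infinity, these paths lie in the
domain of holomorphy if $\epsilon$ is small. Since $\varphi=O(1/\xi)$
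and $U_\pm=O(\xi^{-2})$, they are admissible down to $|k\xi|=R$ for a
large fixed $R$. The solutions $\eta$ and $\chi$ are the unique
decaying ones in their directions. They may therefore be followed along
any horizontal ray, in particular the rays ending at $-i\tau$.

Let $\lambda=e^{-\beta(\omega-e\Phi_H)}$. In the left half plane, the
residue at $r_+$ gives $w_\pm(x+i\beta/2)=\lambda^{\pm1/2}w_\pm(x)$.
Define, on solutions in that half plane,
\begin{equation}
(\Theta\psi)(x)=\lambda^{1/2}\psi(x+i\beta/2).
\end{equation}
Translation preserves Wronskians, so $\det\Theta=\lambda$. Uniqueness of
the decaying solution gives $\Theta\chi=\lambda\chi$. The solution
$\tilde\zeta=\Theta\zeta$ is $w_-h$ with $h=1$, $h'=0$ at
$x_*-i\beta/2$. From there an admissible segment runs to $-i\tau$, along
$\arg(x+i\tau)=3\pi/2+2\epsilon$.

The Frobenius exponents of $\psi/w_-$ at $r_+$ are $0$ and
$i(\omega-e\Phi_H)/\kappa$, and the latter has positive real part. So
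$\psi/w_-$ is analytic there exactly when it is single valued. The QNF
condition is therefore
\begin{equation}
\Theta\psi_\infty=\psi_\infty .
\label{cond}
\end{equation}

\emph{4. The local model.}
Near $i\tau$ put $z=2k\xi$ and $b=-iea$. For $|z|$ of order one, the
wave equation has coefficients within $O(|k|^{-\delta})$ of those of
Whittaker's equation
\begin{equation}
\frac{d^2Y}{dz^2}=\left(\frac12+\frac bz\right)^2Y ,
\end{equation}
whose second parameter is $\mu=\sqrt{1/4+b^2}$. Let $Y_j$ be the
solution that behaves, in $|\arg z-j\pi|<3\pi/2$, like $z^be^{z/2}$ for
odd $j$ and like $z^{-b}e^{-z/2}$ for even $j$. Explicitly,
$Y_0=W_{-b,\mu}(z)$ and
$Y_{\pm1}=e^{\pm i\pi b}W_{b,\mu}(e^{\mp i\pi}z)$. With
\begin{equation}
G(b)=\frac{2\pi}{\Gamma(\frac12+\mu+b)\,\Gamma(\frac12-\mu+b)},\qquad
G(b)G(-b)=2\cos2\pi\mu+2\cos2\pi b,
\end{equation}
the continuation formulas for Whittaker functions \cite{olver,dlmf} read
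\begin{equation}
Y_1=Y_{-1}-iG(-b)Y_0,\quad
Y_0=Y_{-2}-ie^{2\pi ib}G(b)Y_{-1},\quad
Y_2=Y_0-ie^{-2\pi ib}G(b)Y_1 .
\label{stokes}
\end{equation}
The first is the jump across the cut of the Laplace integral for
$W_{b,\mu}$. The other two follow from it by
$(b,z)\to(-b,e^{\pm i\pi}z)$.

Let $I=\int_0^x\Phi\,dx$ and $I_1=\lim_{\xi\to0}(I-a\log\xi)$. Taking
the limit along $\arg\xi=-\pi/2$ gives
$\im I_1=J+\frac\pi2\re a$. By (\ref{res}),
\begin{equation}
w_\pm=N^{\pm1}z^{\pm b}e^{\pm z/2}\,[1+O(|\xi|^\delta)],\qquad
N=e^{ik\tau-ieI_1}(2k)^{-b}.
\label{N}
\end{equation}

Consider one of the four solutions $w_\pm h$. Write the $Y_j$ that
decays along its path as $z^{\pm b}e^{\pm z/2}h_0$. For $|k\xi|\ge R$
we have $h_0=1+O(1/k\xi)$ and $h_0'=O(1/k\xi^2)$. With
$\varphi_0=b/\xi$, subtraction of the two equations gives
\begin{equation}
L_\pm(h-h_0)=(U_\pm\pm\varphi_0')h_0\mp2(\varphi-\varphi_0)h_0'
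=O(|\xi|^{\delta-2}).
\end{equation}
At a small fixed value of $|\xi|$, step 1 gives $\|h-h_0\|=O(1/k)$.
Applying (\ref{est}) from there to $|k\xi|=R$ gives
$\|h-h_0\|=O(|k|^{-\delta})$. Continuous dependence on the coefficients
carries the resulting estimate around the circle $|z|=2R$. On that
circle, with errors $O(|k|^{-\delta})$ in the functions and their $z$
derivatives,
\begin{equation}
N^{-1}\psi_\infty\simeq Y_1,\qquad N\eta\simeq Y_0,\qquad
N^{-1}\chi\simeq Y_{-1},\qquad N\zeta\simeq Y_{-2}.
\end{equation}
At $-i\tau$ the same argument applies with $b$ and $N$ replaced by
\begin{equation}
\tilde b=-ie\bar a=-\bar b,\qquad
\tilde N=e^{-ik\tau-ie\bar I_1}(2k)^{-\tilde b}.
\end{equation}
There $\eta,\chi,\tilde\zeta$ correspond to $Y_0,Y_1,Y_2$.

Adjacent $Y_j$ have Wronskian $\pm1$. Hence (\ref{stokes}) gives exact
linear relations
\begin{equation}
\psi_\infty=\alpha\chi+\sigma\eta,\qquad
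\eta=\alpha_1\zeta+\sigma_1\chi,\qquad
\tilde\zeta=\alpha_2\eta+\sigma_2\chi ,
\label{rel}
\end{equation}
whose coefficients satisfy, up to additive errors $O(|k|^{-\delta})$,
\begin{equation}
\alpha,\alpha_1,\alpha_2\simeq1,\quad
N^{-2}\sigma\simeq-iG(-b),\quad
N^{2}\sigma_1\simeq-ie^{2\pi ib}G(b),\quad
\tilde N^{2}\sigma_2\simeq-ie^{-2\pi i\tilde b}G(\tilde b).
\end{equation}

\emph{5. Quantization.}
From (\ref{rel}),
$\Theta\eta=\alpha_1\alpha_2\eta+(\alpha_1\sigma_2+\lambda\sigma_1)\chi$.
Since $\det\Theta=\lambda$, we have $\alpha_1\alpha_2=1$ exactly.
Therefore $(\Theta-1)\psi_\infty=-\alpha F\chi$, where
\begin{equation}
F=1-\frac{\alpha_1\sigma\sigma_2}{\alpha}
-\left(1+\frac{\sigma\sigma_1}\alpha\right)\lambda .
\end{equation}
By (\ref{cond}) the QNFs are the zeros of $F$. The coefficient of
$\lambda$ is, up to $O(|k|^{-\delta})$,
\begin{equation}
-1+e^{2\pi ib}G(b)G(-b)=e^{4\pi ea}+2e^{2\pi ea}\cos2\pi\mu=\cB .
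\end{equation}
For the middle term, $G(\tilde b)=\overline{G(-b)}$, and (\ref{N}) gives
\begin{equation}
e^{-2\pi i\tilde b}(N/\tilde N)^2
=e^{-2\pi e\bar a}\,e^{4eJ+2\pi e\re a}\,(2k)^{-\nu}e^{4ik\tau}
=e^{4eJ}(2\omega)^{-\nu}e^{-4\tau\omega}.
\end{equation}
As $\cA=|G(-b)|^2e^{4eJ}$, this proves Theorem~\ref{thm}.

At extremality, $U_\pm=O(|x|^{-2})$ also as $r\to r_+$. Step 2 is
unchanged, because the ingoing solution decays as $t\to-\infty$ while
$\psi_\infty$ grows. For $|\arg k|\le\epsilon$, the continued ingoing
solution is $w_-h$ with $h\to1$ along the entire ray
$\arg(x+i\tau)=3\pi/2+2\epsilon$. It takes the place of $\tilde\zeta$
in step 4. By (\ref{rel}) it is proportional to $\psi_\infty$ exactly
when $1-\sigma\sigma_2/(\alpha\alpha_2)=0$. This proves
Theorem~\ref{thmext}.

\section{Distribution of the frequencies}
\label{appC}

\emph{1. The constants $\tau$ and $J$.}
In the first three models $\im f>0$ on the half line $r=iy$,
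$y>|r_1|$. So $u$ increases from $0$ to $\infty$ along it, and it lies
in $D_R$. As $y\downarrow|r_1|$, $\arg f$ tends to $\pi$ for ABG and
Dymnikova and to $\pi/2$ for Bardeen. Since $dx=i\,dy/f$, $\arg\xi$
tends to $-\pi/2$ and $0$, respectively. In this limit
$\im I\to J+a(\arg\xi+\pi/2)$.

As $y\to\infty$ we have $\im x=y+\pi M+o(1)$ and
$\im I\to\frac\pi2\lim r\Phi$. The last limit equals $q$ for ABG and
Dymnikova and $0$ for Bardeen. Integrating $dx$ and $dI$ along the half
line gives (\ref{quad}).

Since $J_0>0$, the inequality $J>0$ follows if $\re(\Phi\bar f)<0$ on
the half line. Let $v=y/\sqrt{y^2-q^2}>1$. For Bardeen,
$\Phi=3M(1-v^5)/(2Q)<0$ and $\re f=1$. For Dymnikova,
$-d\Phi/dr=qr^4/(r^2+r_0^2)^3$, so $\Phi=-i|\Phi|$, while $\im f>0$. For
ABG, $\Phi=3M(1-r^5/s^5)/(2q)+qr^5/s^6$, and direct substitution gives
\begin{equation}
\frac{2q}M\re(\Phi\bar f)=-3(v^5-1)-v^2(v^2-1)(v^5+3)<0 .
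\end{equation}
The same expressions show that $\Phi_H>0$ in the three models.

The ratio $\tau/\beta$ is real analytic in $q/M$ and positive. It tends
to zero at extremality, where $\tau$ stays finite. It is therefore
nonconstant, and rational at only countably many points. Similarly,
$\cB$ is analytic in $e$ and positive for $|ea|\ge\sqrt3/4$, so it has
finitely many zeros.

\emph{2. Proof of Corollary~\ref{cor1}.}
Because $0<4\tau<\beta$, the first term of $F$ dominates for large
positive $\re\omega$ and the last for large negative $\re\omega$. The
large zeros thus lie in a strip, in which
$F-F_0=O(|\omega|^{-\delta})$.

The vertical translates of $F_0$ belong to the compact family obtained
by giving arbitrary phases to its last two terms. No member of this
family has a triple zero, since the three exponents are distinct. By
compactness, $|F_0|\ge c\min(1,d)^2$ in the strip, where $d$ is the
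distance to the nearest zero of $F_0$. Rouch\'e's theorem gives (i).

A member of the family vanishes at $\omega=t$ exactly when $1,A_t,B_t$
satisfy the triangle inequalities. If $\tau/\beta$ is irrational,
Kronecker's theorem shows that every member is a limit of translates
$F(\omega-iy_n)$ with $y_n\to\infty$. Hurwitz's theorem then identifies
the limit points of $\re\omega$.

For the count we use the following result of Jessen and Tornehave
\cite{jt}. The mean $\Lambda(t)$ of $\ln|F_0|$ along $\re\omega=t$
exists, and for rationally independent exponents it equals the mean
over independent phases. If $\Lambda$ is differentiable at $t_1<t_2$,
the zeros with $t_1<\re\omega<t_2$ have vertical density
$[\Lambda'(t_2)-\Lambda'(t_1)]/2\pi$.

By Jensen's formula, averaging over the phase of the middle term gives
$\ln\max(A_t,|1+B_te^{i\phi}|)$. The first entry is the larger one for
a fraction $\theta_1/\pi$ of the angles $\phi$. Hence
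$\partial\Lambda/\partial\ln A_t=\theta_1/\pi$, and likewise
$\partial\Lambda/\partial\ln B_t=\theta_2/\pi$. It follows that
$\Lambda'=-(4\tau\theta_1+\beta\theta_2)/\pi$, which is continuous and
vanishes for large $t$. Together with (i), this proves (ii).

Let $t_*$ be the unique solution of $A_t+B_t=1$. The triangle
inequalities hold on an interval just below $t_*$. For $e>0$, the signs
$J>0>a$ and (\ref{gamma}) give
$\cA>\gamma e^{2\pi ea}=1+\cB\ge1-|\cB|$. Since $\Phi_H>0$, we get
$A_0+B_0>1$ and hence $t_*>0$. This proves (iii).

\emph{3. Proof of Corollary~\ref{cor2}.}
A Gamma function in (\ref{AB}) has a pole only if $n(n+1)+(2n+1)iea=0$
for some integer $n\ge0$. This is impossible for the Hayward value of
$a$ and $e\neq0$, so $\cA>0$.

For $e>0$, the middle term of $F$ is $O(|\omega|^{-\nu})$ times the
larger of the other two. The equation reduces to
$1+\cB\lambda=o(1)$, which gives (\ref{hay1}).

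For $e<0$ and $\re\omega\ge0$, the last term is $O(|\omega|^{-|\nu|})$
times the middle one. The equation becomes
\begin{equation}
4\tau\omega=\ln\cA+|\nu|\log2\omega-(2n+1)\pi i+o(1).
\end{equation}
On its solutions $\log2\omega=\ln(\pi n/\tau)-i\pi/2+o(1)$, which gives
(\ref{hay2}). In both cases Rouch\'e's theorem provides exactly one
zero for each large $n$.

\end{document}
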